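\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HEB}{\ensuremath{\mathsf{HEB}}}
\newcommand{\HEBI}{\ensuremath{\mathsf{HEBI}}}
\newcommand{\HEPCF}{\ensuremath{\mathsf{HEPCF}}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\ret}[1]{\mathsf{return}\,#1}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\letin}[3]{\mathsf{let}\;#1=#2\;\mathsf{in}\;#3}
\newcommand{\hdl}[2]{\mathsf{with}\;#1\;\mathsf{handle}\;#2}
\newcommand{\Ret}[1]{\mathsf{ret}[#1]}
\newcommand{\emp}{\{\,\}}
\newcommand{\reds}{\twoheadrightarrow}
\newcommand{\leaf}[1]{\xrightarrow{\;#1\;}}
\newcommand{\rn}[1]{\ensuremath{(\mathtt{#1})}}
\newcommand{\infer}[3]{\dfrac{#2}{#3}\,{\scriptstyle(\mathtt{#1})}}

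\title{When Effects Get Handled and Fuel Runs Out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Catozi, Dal Lago and Sekiyama recently proved that reachability is decidable for \HEB, a behavioral simple type system for a $\lambda$-calculus with recursion, algebraic effects and handlers. Their algorithm searches among the intersection type derivations that refine a given simple one. We give a short, self-contained proof which uses no intersection types, no subject reduction or expansion, and no denotational model. A logical relation with finitely many classes yields, by the pigeonhole principle, a computable recursion depth that a terminating program never exceeds. It then suffices to \emph{run} the program. The same relation gives the soundness of their intersection type system \HEBI, and we also reprove that \HEBI\ characterizes termination and reachability.
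\end{abstract}

\section{Introduction}

\emph{Higher-order model checking} rests on the fact that simply typed recursive programs over finite base types can be verified automatically, although they have infinitely many states~\cite{Statman,Ong,KobayashiOng}. \emph{Effect handlers} destroy this property. Dal Lago and Ghyselen~\cite{DalLagoGhyselen} showed that even reachability is undecidable in \HEPCF, a simply typed calculus with handlers and finite base types.

Catozi, Dal Lago and Sekiyama~\cite{CDS} recover decidability through \emph{behavioral} types, which record the operations a computation performs and their order. They first define an intersection type system, \HEBI, in which typability characterizes termination and reachability. They then extract from it a system of simple types, \HEB, and their development culminates in the theorem that reachability is decidable for terms typable in \HEB.

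The route to this theorem is long. Besides the soundness of \HEBI, it requires a refinement relation between the derivations of the two systems, notions of substitution and reduction on \HEB\ derivations, and a subject expansion property relative to refinement. A search procedure for refinements must then be defined and proved sound, complete and computable, with separate bounds for fixpoints and for let bindings.

How much of this does decidability need? We show that it needs none of it. Give every fixpoint a counter, its \emph{fuel}, which decreases at each unfolding. From the types of the fixpoints one computes a number $K$ such that the program with fuel $K$ always stops, and stops for lack of fuel only if the original program diverges. The proof is one induction on the typing derivation, and derivations are never transformed.

The contributions of this paper are the following:
\begin{itemize}
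\item A direct proof that reachability and termination are decidable for \HEB, at every computation type, together with an explicit bound on recursion depth. This is in Sections~\ref{sect:relation} and~\ref{sect:simple}.
\item A proof of the characterization theorem for \HEBI. Soundness takes a few lines, given the relation built for \HEB. Completeness is the classical expansion argument, as in~\cite{CDS}. This is in Section~\ref{sect:hebi}, on which decidability does not depend.
\end{itemize}
An overview (Section~\ref{sect:highlevel}) and the definitions (Section~\ref{sect:handlers}) come first. No proof relies on a cited result, but the idea of truncating recursion at a depth computed from types is old~\cite{Plotkin}. Section~\ref{sect:related} says where each ingredient comes from.

\section{A High-Level View}\label{sect:highlevel}

Consider the following function on $\{1,2,3\}$:
\[
\fix\,f.\lambda x.\case(x;\ f\,\num2,\ f\,\num3,\ \ret{\num1}).
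\]
Let $f_k$ be its version with $k$ units of fuel. Then $f_0$ runs dry on every argument, $f_1$ returns only on $\num3$, $f_2$ returns on $\num2$ and $\num3$, and $f_3$ always returns. More fuel changes nothing.

Two features of this example are general. The behavior of $f_{k+1}$ depends only on that of $f_k$, and there are only finitely many behaviors at a given type, say at most $B$. So the behaviors of $f_0,f_1,\dots$ enter, within $B$ steps, a cycle of length at most $B$. In particular, \emph{all positive multiples of $B!$ are equivalent amounts of fuel}. A program that runs dry with fuel $B!$ therefore runs dry with arbitrarily much fuel, which means that it diverges. Thanks to the factorial, we need not know that the cycle has length one, so no ordering of behaviors is required.

Why do handlers not break the count? A computation of type $\sigma[M]\{N\to E\}$ either runs dry or calls $\sigma$ with a parameter of type $M$ and a continuation of type $\{N\to E\}$. Its behavior is then a pair of behaviors at \emph{smaller} types. In \HEPCF, instead, the continuation has the same computation type as the call, so one type contains terms that call $\sigma$ once, twice, and so on. This is the operational form of the failure of finite refinement observed in~\cite{CDS}.

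\section{Effect Handlers, Typed and Fueled}\label{sect:handlers}

We recall the calculus and the two type systems of~\cite{CDS}, in lighter notation, and then add fuel.

\paragraph{Terms.}
With $n$ ranging over positive integers and $\sigma$ over operations, \textbf{computations} and \textbf{values} are given by
\begin{align*}
t,u,s &::= v\,w \mid \sigma(v;y.t)\mid \ret v\mid \letin xtu\mid \hdl ht\mid \case(v;t_1,\dots,t_n),\\
v,w &::= \num n\mid x\mid \lambda x.t\mid \fix\,x.v .
\end{align*}
A \textbf{handler} $h$ is a finite set consisting of one clause $\ret y\mapsto t$ and at most one clause $\sigma(y;r)\mapsto t$ for each $\sigma$. The letter $p$ ranges over terms of all three sorts, taken up to renaming of bound variables.

\paragraph{Operational Semantics.}
Reduction on closed computations is the closure of the rules
\[
\begin{array}{rcll}
(\lambda x.t)\,v&\to&t\{v/x\}\\
(\fix\,x.v)\,w&\to&v\{\fix\,x.v/x\}\,w\\
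\case(\num m;t_1,\dots,t_n)&\to&t_m&\text{if }m\le n\\
\letin x{\ret v}t&\to&t\{v/x\}\\
\letin x{\sigma(v;y.s)}u&\to&\sigma(v;y.\letin xsu)\\
\hdl h{\ret v}&\to&t\{v/x\}&\text{if }(\ret x\mapsto t)\in h\\
\hdl h{\sigma(v;z.u)}&\to&t\{v/y\}\{\lambda z.\hdl hu/r\}&\text{if }(\sigma(y;r)\mapsto t)\in h
\end{array}
\]
under the \textbf{evaluation contexts} $C::=\diamond\mid\letin xCu\mid\hdl hC$. It is deterministic, and $\reds$ is its reflexive and transitive closure. A \textbf{result} is a computation of the form $\ret v$ or $\sigma(v;y.u)$. A closed $t$ \textbf{terminates} if it reduces to a result, so a stuck term such as $\num1\,\num1$ does not count as terminating. The \textbf{reachability problem} asks whether $t\reds\ret v$ for some $v$.

\paragraph{Behavioral Types.}
One grammar covers both systems:
\[
M,N::=\mathsf n\mid\{\mathsf n\}\mid L,\qquad
L::=\{M_i\to E_i\}_{i\in I},\qquad
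E,F,G::=\Ret M\mid\sigma[M]L .
\]
Here $L$ is a finite set of arrows, and an indexing may list an arrow more than once. Handlers have types $E\Rightarrow F$, and $\tau$ ranges over all types. The type $\mathsf n$ describes the numerals $\num1,\dots,\num n$, while $\{\mathsf n\}$ describes only $\num n$. In \HEB, the base types are the $\mathsf n$ and \emph{every index set $I$ is a singleton}. In \HEBI, the base types are the $\{\mathsf n\}$ and $I$ is any finite set.

A context $\Gamma$ assigns value types to finitely many variables, and is taken to assign the empty set of arrows $\emp$ to all others. The sum $\Gamma+\Delta$ is the pointwise union. The union $M\cup N$ is defined when $M=N$, when one of them is $\emp$, or when both are sets of arrows.

The typing rules are in Figure~\ref{fig:rules}.\footnote{In~\cite{CDS}, the handler premises of \rn{hdlr_\sigma} concern a handler $h'$ which is $h$ with or without its clause for $\sigma$. We always take $h'=h$. The derivable judgements are the same, since a derivation for $h'$ remains one when $h$ is made the subject of its conclusion and, recursively, of its handler premises. Their compatibility side condition holds because there is at most one clause per operation.} In an \HEB\ instance of a common rule, the contexts $\Gamma$, $\Delta$ and $\Gamma_i$ are all equal, and hence equal to their sum. Rule \rn{let} uses \textbf{leaf replacement} $E\leaf\Phi F$, where $\Phi$ is a finite family of arrows and $\biguplus$ is the disjoint union of families. A reader interested only in decidability can erase every index $i$ up to the end of Section~\ref{sect:simple}.

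\begin{figure}[t]
\small
\textbf{Common rules}
\begin{gather*}
\infer{abs}{(\Gamma_i;x:M_i\vdash t:E_i)_{i\in I}}{\sum_i\Gamma_i\vdash\lambda x.t:\{M_i\to E_i\}_{i\in I}}
\qquad
\infer{app}{\Gamma\vdash v:\{M\to E\}\quad\Delta\vdash w:M}{\Gamma+\Delta\vdash v\,w:E}
\\[6pt]
\infer{ret}{\Gamma\vdash v:M}{\Gamma\vdash\ret v:\Ret M}
\qquad
\infer{eff}{\Gamma\vdash v:M\quad(\Gamma_i;y:N_i\vdash t:E_i)_{i\in I}}{\Gamma+\sum_i\Gamma_i\vdash\sigma(v;y.t):\sigma[M]\{N_i\to E_i\}_{i\in I}}
\\[6pt]
\infer{let}{\Gamma\vdash t:E\quad E\leaf{(M_i\to G_i)_{i\in I}}F\quad(\Gamma_i;x:M_i\vdash u:G_i)_{i\in I}}{\Gamma+\sum_i\Gamma_i\vdash\letin xtu:F}
\\[6pt]
\infer{hdl}{\Gamma\vdash h:F\Rightarrow E\quad\Delta\vdash t:F}{\Gamma+\Delta\vdash\hdl ht:E}
\qquad
\infer{hdlr_{ret}}{(\ret y\mapsto t)\in h\quad\Gamma;y:M\vdash t:E}{\Gamma\vdash h:\Ret M\Rightarrow E}
\\[6pt]
\infer{hdlr_\sigma}{(\sigma(y;r)\mapsto t)\in h\quad\Gamma;y:M;r:\{N_i\to G_i\}_{i\in I}\vdash t:E\quad(\Gamma_i\vdash h:F_i\Rightarrow G_i)_{i\in I}}{\Gamma+\sum_i\Gamma_i\vdash h:\sigma[M]\{N_i\to F_i\}_{i\in I}\Rightarrow E}
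\end{gather*}
\textbf{Leaf replacement}
\[
\dfrac{}{\Ret M\leaf{(M\to G)}G}
\qquad
\dfrac{(E_i\leaf{\Phi_i}F_i)_{i\in I}}{\sigma[M]\{N_i\to E_i\}_{i\in I}\leaf{\biguplus_i\Phi_i}\sigma[M]\{N_i\to F_i\}_{i\in I}}
\]
\textbf{Rules of \HEB\ only}
\begin{gather*}
\infer{int}{m\le n}{\Gamma\vdash\num m:\mathsf n}
\qquad
\infer{var}{}{\Gamma;x:M\vdash x:M}
\\[6pt]
\infer{case}{\Gamma\vdash v:\mathsf n\quad(\Gamma\vdash t_m:E)_{1\le m\le n}}{\Gamma\vdash\case(v;t_1,\dots,t_n):E}
\qquad
\infer{fix}{\Gamma;x:L\vdash v:L}{\Gamma\vdash\fix\,x.v:L}
\end{gather*}
\textbf{Rules of \HEBI\ only}
\begin{gather*}
\infer{int}{M=\emp\text{ or }M=\{\mathsf n\}}{\vdash\num n:M}
\quad
\infer{var}{}{x:M\vdash x:M}
\quad
\infer{case}{\Gamma\vdash v:\{\mathsf m\}\quad m\le n\quad\Delta\vdash t_m:E}{\Gamma+\Delta\vdash\case(v;t_1,\dots,t_n):E}
\\[6pt]
\infer{fixb}{\Gamma;x:\emp\vdash v:L}{\Gamma\vdash\fix\,x.v:L}
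\qquad
\infer{fixr}{\Gamma;x:N\vdash v:L\quad\Delta\vdash\fix\,x.v:N}{\Gamma+\Delta\vdash\fix\,x.v:L}
\end{gather*}
\caption{\HEB\ and \HEBI, typing rules.}\label{fig:rules}
\end{figure}

\paragraph{Fuel.}
In a \textbf{fueled term}, each fixpoint carries a label $k\in\mathbb N\cup\{\infty\}$, and the rule for fixpoints becomes
\[
(\fix^{k+1}x.v)\,w\to v\{\fix^kx.v/x\}\,w,\qquad\text{where }\infty+1=\infty .
\]
A computation \textbf{runs dry} if it reduces to a term $C\langle(\fix^0x.v)\,w\rangle$. Like results, such terms are irreducible. For an ordinary term $p$, we write $p^a$ for $p$ with every fixpoint labelled $a$. We identify $p$ with $p^\infty$, so an ordinary computation never runs dry. Only ordinary terms are ever typed.

\begin{lemma}[Unwinding]\label{lem:unwinding}
Let $t$ be a closed ordinary computation and $a\in\mathbb N$. If $t^a$ reduces to a result, then $t$ reduces to that result with its labels erased. If $t^a$ runs dry, then $t$ performs at least $a$ steps.
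\end{lemma}
\begin{proof}
Erasing labels turns a step into a step. A step lowers the least label in a term by at most one, so the label $0$ takes at least $a$ steps to appear.
\end{proof}

\section{A Behavioral Logical Relation}\label{sect:relation}

We now say when two fueled terms behave alike at a type, and check that the typing rules respect this notion. Everything in this section holds for arbitrary amounts of fuel.

\subsection{Definition and Basic Properties}

\begin{definition}[Logical Relation]\label{def:relation}
The relation $\approx_\tau$ on closed fueled terms is defined by induction on $\tau$.
\begin{itemize}
\item $v\approx_{\mathsf n}v'$ iff $v=v'=\num m$ for some $m\le n$, and $v\approx_{\{\mathsf n\}}v'$ iff $v=v'=\num n$.
\item $v\approx_Lv'$ iff $v\,w\approx_Ev'\,w'$ whenever $(M\to E)\in L$ and $w\approx_Mw'$.
\item $t\approx_{\Ret M}t'$ iff both run dry, or $t\reds\ret v$ and $t'\reds\ret{v'}$ with $v\approx_Mv'$.
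\item $t\approx_{\sigma[M]L}t'$ iff both run dry, or $t\reds\sigma(v;y.u)$ and $t'\reds\sigma(v';y.u')$ with $v\approx_Mv'$ and $\lambda y.u\approx_L\lambda y.u'$.
\item $h\approx_{E\Rightarrow F}h'$ iff $\hdl ht\approx_F\hdl{h'}{t'}$ whenever $t\approx_Et'$.
\end{itemize}
\end{definition}

Related computations thus always stop. Note also that $\approx_{\emp}$ relates any two closed values, and that $\approx_L$ shrinks as $L$ grows. We use the following facts throughout, mostly without mention.

\begin{lemma}[Saturation]\label{lem:saturation}\leavevmode
\begin{enumerate}
\item If $t\reds s$ and $t'\reds s'$, then $t\approx_Et'$ iff $s\approx_Es'$.
\item $\lambda x.u\approx_L\lambda x.u'$ iff $u\{w/x\}\approx_Eu'\{w'/x\}$ whenever $(M\to E)\in L$ and $w\approx_Mw'$.
\item If $t$ and $t'$ run dry, then $C\langle t\rangle\approx_EC'\langle t'\rangle$ for all $E$ and all closed $C,C'$.
\end{enumerate}
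\end{lemma}
\begin{proof}
The relation $\approx_E$ looks only at the irreducible terms reached, so (1) follows from determinism. Item (2) is (1) for a $\beta$-step. In (3), both sides run dry.
\end{proof}

In the next lemma, we read the family $\Phi$ as the set of arrows it lists.

\begin{lemma}[Sequencing]\label{lem:sequencing}
If $E\leaf\Phi F$, $t\approx_Et'$ and $\lambda x.u\approx_\Phi\lambda x.u'$, then
\[
\letin xtu\ \approx_F\ \letin x{t'}{u'} .
\]
\end{lemma}
\begin{proof}
By induction on the derivation of $E\leaf\Phi F$. By Lemma~\ref{lem:saturation}(3), we may assume that $t$ and $t'$ reach results.

If $E=\Ret M$, then $\Phi=(M\to F)$. The two sides reduce to $u\{v/x\}$ and $u'\{v'/x\}$ with $v\approx_Mv'$, and these are related at $F$.

Otherwise $E=\sigma[M]\{N_i\to E_i\}_i$ and $F=\sigma[M]\{N_i\to F_i\}_i$, where $E_i\leaf{\Phi_i}F_i$ and $\Phi_i\subseteq\Phi$. Let $\sigma(v;y.s)$ and $\sigma(v';y.s')$ be the results of $t$ and $t'$, so that $v\approx_Mv'$. The two sides reduce to $\sigma(v;y.\letin xsu)$ and $\sigma(v';y.\letin x{s'}{u'})$. If $w\approx_{N_i}w'$, then $s\{w/y\}\approx_{E_i}s'\{w'/y\}$, and the induction hypothesis gives
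\[
\letin x{s\{w/y\}}u\ \approx_{F_i}\ \letin x{s'\{w'/y\}}{u'} .
\]
Hence the two continuations are related at $\{N_i\to F_i\}_i$.
\end{proof}

\subsection{Validity of the Typing Rules}

Let $\gamma,\gamma'$ range over substitutions of closed fueled values for all variables, and write $\gamma\approx_\Gamma\gamma'$ if $\gamma(x)\approx_{\Gamma(x)}\gamma'(x)$ for every $x$. Substitutions related at a sum of contexts are related at each summand, by the remark after Definition~\ref{def:relation}.

\begin{definition}[Validity]
Let $a,b\in\mathbb N\cup\{\infty\}$. A judgement $\Gamma\vdash p:\tau$ is \textbf{$(a,b)$-valid} if $p^a\gamma\approx_\tau p^b\gamma'$ whenever $\gamma\approx_\Gamma\gamma'$.
\end{definition}

\begin{lemma}[Compatibility]\label{lem:compatibility}
For all $a$ and $b$, every typing rule in Figure~\ref{fig:rules} other than \rn{fix}, \rn{fixb} and \rn{fixr} preserves $(a,b)$-validity.
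\end{lemma}
\begin{proof}
Assume that the premises are valid, and let $\gamma,\gamma'$ be related at the context of the conclusion. For a part $q$ of the subject, write $\bar q$ for $q^a\gamma$ and $\bar q'$ for $q^b\gamma'$, leaving alone the variables bound by the subject.

\emph{Cases \rn{int}, \rn{var}, \rn{app}, \rn{ret}, \rn{hdl}.} These are immediate from the definitions.

\emph{Cases \rn{abs}, \rn{eff}, \rn{let}.} By Lemma~\ref{lem:saturation}(2), valid premises $(\Gamma_i;x:M_i\vdash u:E_i)_i$ give
\[
\lambda x.\bar u\approx_{\{M_i\to E_i\}_i}\lambda x.\bar u' .
\]
This is the claim for \rn{abs}. It gives the claim for \rn{eff} by Definition~\ref{def:relation}, and for \rn{let} by Lemma~\ref{lem:sequencing}.

\emph{Case \rn{case}.} In either system, $\bar v=\bar v'=\num m$ for some $m\le n$ such that $t_m$ is typed by a premise. The two sides reduce to $\bar t_m\approx_E\bar t_m'$.

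\emph{Cases \rn{hdlr_{ret}}, \rn{hdlr_\sigma}.} Let $s,s'$ be related at the source type of the handler. We must relate $\hdl{\bar h}s$ and $\hdl{\bar h'}{s'}$ at $E$, and by Lemma~\ref{lem:saturation}(3) we may assume that $s$ and $s'$ reach results. For \rn{hdlr_{ret}}, the two sides reduce to $\bar t\{v/y\}$ and $\bar t'\{v'/y\}$ with $v\approx_Mv'$, and the premise relates these.

For \rn{hdlr_\sigma}, the results are $\sigma(v;z.u)$ and $\sigma(v';z.u')$ with $v\approx_Mv'$. The two sides reduce to $\bar t\{v/y\}\{g/r\}$ and $\bar t'\{v'/y\}\{g'/r\}$, where
\[
g=\lambda z.\hdl{\bar h}u,\qquad g'=\lambda z.\hdl{\bar h'}{u'} .
\]
If $w\approx_{N_i}w'$, then $u\{w/z\}\approx_{F_i}u'\{w'/z\}$. The handler premises give $\bar h\approx_{F_i\Rightarrow G_i}\bar h'$, so $g\approx_{\{N_i\to G_i\}_i}g'$. The premise for $t$ now relates the two reducts.
\end{proof}

For a fixpoint, a valid premise accounts for one unit of fuel.

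\begin{lemma}[Unfolding]\label{lem:unfolding}
Let $\Gamma;x:N\vdash v:L$ be $(a,b)$-valid and let $\gamma\approx_\Gamma\gamma'$. Put $f_k=(\fix^kx.v^a)\gamma$ and $f'_k=(\fix^kx.v^b)\gamma'$. Then, for all $k,l\in\mathbb N\cup\{\infty\}$,
\[
f_k\approx_Nf'_l\quad\text{implies}\quad f_{k+1}\approx_Lf'_{l+1}.
\]
\end{lemma}
\begin{proof}
By validity, $g=v^a(\gamma[x\mapsto f_k])$ and $g'=v^b(\gamma'[x\mapsto f'_l])$ are related at $L$. Since $f_{k+1}\,w\to g\,w$ and $f'_{l+1}\,w'\to g'\,w'$ for all closed $w,w'$, so are $f_{k+1}$ and $f'_{l+1}$.
\end{proof}

\section{Behavioral Simple Typing and Bounded Recursion}\label{sect:simple}

What is special about \HEB\ is that its behaviors can be counted. Assign a positive integer to each value and computation type of \HEB\ as follows:
\[
|\mathsf n|=n,\qquad|\{M\to E\}|=|E|^{|M|},\qquad|\Ret M|=1+|M|,\qquad|\sigma[M]L|=1+|M|\cdot|L| .
\]
A symmetric and transitive relation partitions the terms related to themselves into classes. We write $[p]$ for the class of $p$.

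\begin{lemma}[Finite Index]\label{lem:finite}
For every value or computation type $\tau$ of \HEB, the relation $\approx_\tau$ is symmetric and transitive, and has at most $|\tau|$ classes.
\end{lemma}
\begin{proof}
By induction on $\tau$. The base case is clear, and so is symmetry in all cases.

Let $\tau=\{M\to E\}$. If $v\approx v'\approx v''$ and $w\approx_Mw'$, then $w\approx_Mw$, so $v\,w\approx_Ev'\,w\approx_Ev''\,w'$. This proves transitivity. Each $v$ with $v\approx v$ induces a map $[w]\mapsto[v\,w]$ from the classes at $M$ to those at $E$, and two values inducing the same map are related. There are at most $|E|^{|M|}$ such maps.

Let $\tau$ be $\Ret M$ or $\sigma[M]L$. A computation reaches at most one irreducible term, so transitivity is inherited from $M$ and $L$. The computations that run dry form one class. Any other class is determined by $[v]$ if the result is $\ret v$, and by the pair $([v],[\lambda y.u])$ if it is $\sigma(v;y.u)$.
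\end{proof}

We can now treat the one remaining rule of \HEB.

\begin{lemma}[Fundamental Lemma]\label{lem:fundamental}
Let $\Pi$ be an \HEB\ derivation, and let $B\ge1$ be an integer with $|L|\le B$ for every type $L$ at which $\Pi$ uses \rn{fix}. If $a$ and $b$ are positive multiples of $B!$, then the conclusion of $\Pi$ is $(a,b)$-valid.
\end{lemma}
\begin{proof}
By induction on $\Pi$. By Lemma~\ref{lem:compatibility}, we need only consider \rn{fix}, with a valid premise $\Gamma;x:L\vdash v:L$. Let $\gamma\approx_\Gamma\gamma'$, and define $f_k$ and $f'_k$ as in Lemma~\ref{lem:unfolding}. The goal is $f_a\approx_Lf'_b$.

We have $f_0\approx_Lf'_0$, as both run dry on every argument. By Lemma~\ref{lem:unfolding}, $f_k\approx_Lf'_k$ for every $k\in\mathbb N$. Let $c_k$ be their common class. The same lemma now says that
\[
c_k=c_l\quad\text{implies}\quad c_{k+1}=c_{l+1}.
\]
By Lemma~\ref{lem:finite}, two of $c_0,\dots,c_B$ coincide, say $c_k=c_{k+d}$ with $k<B$ and $1\le d\le B$. Hence $c_m=c_{m+d}$ for all $m\ge k$. Since $a,b\ge B$ and $d$ divides $a-b$, we get $c_a=c_b$, that is, $f_a\approx_Lf'_b$.
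\end{proof}

The main theorem follows by comparing a program with itself.

\begin{theorem}[Decidability]\label{thm:decidability}
Reachability and termination are decidable for closed computations typable in \HEB. More precisely, let $\Pi$ derive ${}\vdash t:E$, let $B$ be as in Lemma~\ref{lem:fundamental}, and let $K=B!$. Then one of the following holds:
\begin{enumerate}
\item $t^K$ reduces to a result, and $t$ reduces to that result with its labels erased;
\item $t^K$ runs dry, and $t$ has an infinite reduction sequence.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:fundamental} gives $t^K\approx_Et^{jK}$ for every $j\ge1$. In particular, $t^K$ reaches a result or runs dry. In the first case, Lemma~\ref{lem:unwinding} gives (1). In the second, every $t^{jK}$ runs dry, so $t$ performs at least $jK$ steps for every $j$. As reduction is deterministic, this gives (2).

The algorithm computes $K$ from $\Pi$ and runs $t^K$ until it stops. The answer to reachability is positive iff the last term has the form $\ret v$, and the answer to termination is positive iff it is a result. If only the typable term $t$ is given, a derivation $\Pi$ is first found by enumeration.
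\end{proof}

When $E=\Ret{\mathsf n}$, the run also tells which numeral is returned, if any.

\section{Back to \HEBI}\label{sect:hebi}

All judgements in this section are those of \HEBI. Its soundness is the case of infinite fuel.

\begin{lemma}[Soundness]\label{lem:soundness}
If ${}\vdash t:E$ with $t$ closed, then $t\approx_Et$.
\end{lemma}
\begin{proof}
All rules preserve $(\infty,\infty)$-validity. For \rn{fixb} and \rn{fixr}, apply Lemma~\ref{lem:unfolding} with $k=l=\infty$. Its hypothesis $f_\infty\approx_Nf'_\infty$ holds in the first rule because $N=\emp$, and in the second by the second premise. Lemma~\ref{lem:compatibility} covers the other rules.
\end{proof}

For completeness we follow the usual path through subject expansion. By a direct induction on derivations, a variable that is not free in the subject has type $\emp$ in the context. In particular, closed terms are typed in the empty context.

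\begin{lemma}[Union]\label{lem:union}
Every value satisfies ${}\vdash v:\emp$. If $\Gamma\vdash v:M$ and $\Delta\vdash v:N$, then $\Gamma+\Delta\vdash v:M\cup N$, provided that this sum and this union are defined.
\end{lemma}
\begin{proof}
By induction on $v$. Numerals and variables are immediate. For an abstraction, use \rn{abs} with no premises for the first claim, and with the premises of both derivations for the second.

By \rn{fixb} and \rn{fixr}, the judgement $\Gamma\vdash\fix\,x.v:L$ is derivable iff there is a nonempty chain of derivable judgements $(\Gamma_j;x:L_{j-1}\vdash v:L_j)_{1\le j\le k}$, with sets of arrows $L_0=\emp,L_1,\dots,L_k=L$ and with $\Gamma=\sum_j\Gamma_j$. The single link $x:\emp\vdash v:\emp$ proves the first claim. For the second, prefix the shorter of the two chains with copies of this link until the lengths agree, and apply the induction hypothesis link by link.
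\end{proof}

\begin{lemma}[Anti-substitution]\label{lem:antisub}
If $v$ is closed and $\Gamma\vdash p\{v/x\}:\tau$, then ${}\vdash v:M$ and $\Gamma;x:M\vdash p:\tau$ for some $M$.
\end{lemma}
\begin{proof}
By induction on the derivation. If $p=x$, take $M=\tau$. Otherwise $p$ and $p\{v/x\}$ have the same outermost form, and the typing premises of the last rule have subjects $p_j\{v/x\}$, where each $p_j$ is a part of $p$ or $p$ itself. The induction hypothesis gives a type $M_j$ of $v$ for each premise. Their union $M$, which is $\emp$ if there are no premises, is defined. Indeed, if $v=\num n$ then each $M_j$ is $\emp$ or $\{\mathsf n\}$, and otherwise each is a set of arrows. Lemma~\ref{lem:union} gives ${}\vdash v:M$. Reapplying the last rule sums the contexts and gives $\Gamma;x:M\vdash p:\tau$.
\end{proof}

\begin{lemma}[Subject Expansion]\label{lem:expansion}
If $t_1\to t_2$ and ${}\vdash t_2:E$, then ${}\vdash t_1:E$.
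\end{lemma}
\begin{proof}
A derivation for $C\langle s\rangle$ types the term in the hole exactly once, and that subderivation can be replaced by one for any closed term of the same type. So it suffices to treat the seven reduction rules.

\emph{The three rules with reduct $t\{v/x\}$.} Lemma~\ref{lem:antisub} gives ${}\vdash v:M$ and $x:M\vdash t:E$. The redex is typed by \rn{abs} and \rn{app}, or by \rn{ret} and \rn{let}, or by \rn{ret}, \rn{hdlr_{ret}} and \rn{hdl}.

\emph{Case analysis.} Use \rn{int} and \rn{case}.

\emph{Fixpoint.} The reduct is typed from ${}\vdash v\{\fix\,x.v/x\}:\{M\to E\}$ and ${}\vdash w:M$. Lemma~\ref{lem:antisub} turns the former into the two premises of \rn{fixr}, and \rn{app} concludes.

\emph{Operation under a let.} The reduct $\sigma(v;y.\letin xsu)$ has type $E=\sigma[M]\{N_i\to F_i\}_i$. As $y$ is not free in $u$, its derivation provides ${}\vdash v:M$ and, for each $i$,
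\[
y:N_i\vdash s:E_i,\qquad E_i\leaf{\Phi_i}F_i,\qquad x:M'\vdash u:G\ \text{ for each $M'\to G$ in $\Phi_i$}.
\]
Rule \rn{eff} gives ${}\vdash\sigma(v;y.s):\sigma[M]\{N_i\to E_i\}_i$, and \rn{let} with the family $\biguplus_i\Phi_i$ types the redex.

\emph{Operation under a handler.} Two uses of Lemma~\ref{lem:antisub} give
\[
y:M;r:N\vdash t:E,\qquad\vdash v:M,\qquad\vdash\lambda z.\hdl hu:N .
\]
As $h$ is closed, inverting \rn{abs} and \rn{hdl} shows that $N=\{N_i\to G_i\}_i$, with ${}\vdash h:F_i\Rightarrow G_i$ and $z:N_i\vdash u:F_i$. Put $F=\sigma[M]\{N_i\to F_i\}_i$. Then \rn{eff} gives ${}\vdash\sigma(v;z.u):F$, rule \rn{hdlr_\sigma} gives ${}\vdash h:F\Rightarrow E$, and \rn{hdl} concludes.
\end{proof}

\begin{theorem}[\HEBI\ Reachability and Termination]\label{thm:hebi}
Let $t$ be a closed computation. Then ${}\vdash t:\Ret{\{\mathsf n\}}$ iff $t\reds\ret{\num n}$, and $t$ is typable iff it terminates.
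\end{theorem}
\begin{proof}
If ${}\vdash t:E$, then $t\approx_Et$ by Lemma~\ref{lem:soundness}. Since $t$ cannot run dry, it reaches a result, and this result is $\ret{\num n}$ when $E=\Ret{\{\mathsf n\}}$. Conversely, $\ret{\num n}$ has type $\Ret{\{\mathsf n\}}$. By Lemma~\ref{lem:union}, every $\ret v$ has type $\Ret\emp$ and every $\sigma(v;y.u)$ has type $\sigma[\emp]\emp$. Lemma~\ref{lem:expansion} carries the type of the result back to $t$.
\end{proof}

\section{Related Work}\label{sect:related}

\subsection{Bounding the Depth of Recursion}

Statman~\cite{Statman} proved that normalizability is decidable in the $\lambda Y$-calculus. The closest ancestor of our argument is the proof by Plotkin~\cite{Plotkin}, which goes back to a 1982 manuscript and builds on Damm's finite flow analysis~\cite{Damm}. Plotkin truncates each fixpoint combinator at the height of a finite lattice of monotone functions, and compares the denotations of the original and truncated terms. Finite models also underlie the model checking algorithms of Aehlig~\cite{Aehlig} and of Salvati and Walukiewicz~\cite{SalvatiWalukiewicz}.

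We keep the idea of truncation, but compare two truncations with each other, and do so operationally. There is thus no interpretation of terms to define, to prove invariant under reduction, or to prove adequate. This saving matters for \HEB, where a handler clause may be typed several times in different ways, so that a typed interpretation would be defined on derivations.

The remaining tools are standard. Finite unwindings of fixpoints are common in operational semantics~\cite{Pitts}, as are partial equivalence relations in the semantics of types. The factorial is the idempotent power of finite semigroup theory, which van Gool, Melli\`es and Moreau~\cite{GMM} have also used for simply typed terms.

\subsection{Reasoning about Handlers}

The systems \HEB\ and \HEBI, the decidability of reachability for the former, and Theorem~\ref{thm:hebi} are due to Catozi, Dal Lago and Sekiyama~\cite{CDS}. We know of no other proof of their decidability theorem. Definition~\ref{def:relation} is a binary version of their reducibility sets, themselves in the style of Tait~\cite{Tait}, with running dry as an extra outcome. Lemmas~\ref{lem:sequencing} and~\ref{lem:compatibility} accordingly parallel their soundness proof for \HEBI, and Lemmas~\ref{lem:union}--\ref{lem:expansion} condense their completeness proof. The new point is that the binary relation applies to \HEB\ directly, so that Lemmas~\ref{lem:finite} and~\ref{lem:fundamental} replace the whole theory of refinements and the search procedure.

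Other decidable calculi with handlers are based on answer types and are treated by CPS translation into a handler-free language~\cite{SekiyamaUnno,EndoTerauchi}. As observed in~\cite{CDS}, they are incomparable with \HEB.

\section{Conclusion}

Reachability is decidable for \HEB\ because each type has finitely many behaviors, so that recursion deeper than a computable bound cannot help a program terminate. One logical relation proves this with finite fuel, and proves the soundness of \HEBI\ with infinite fuel.

The bound grows as a tower of exponentials in the nesting of the types, and we have not tried to optimize it. We have also not revisited the results of~\cite{CDS} on subject reduction and refinement, which neither theorem needs. It would be interesting to know whether the same count gives direct proofs for the calculi with answer types.

\end{document}
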